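# A Peierls argument for continuous interfaces in a randomly perturbed periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract:** Külske derived the stability of real-valued interfaces over $\mathbb Z^d$, $d\ge3$, in a potential of randomly perturbed Gaussian wells from a renormalization group analysis. We give a direct proof that uses neither renormalization nor expansions. The roughness bound is obtained in the whole parameter range, with one additional term without which it is false. Almost sure convergence of the finite-volume measures is obtained along the full sequence of cubes, but under an extra hypothesis. This hypothesis excludes only temperatures that are doubly exponentially small in terms of the displacements of the wells. In the excluded range we prove convergence of the joint law of disorder and interface only.

## I. Introduction

By the Imry–Ma argument, an interface pinned by a periodic potential should survive weak disorder when its base has dimension $d\ge3$. Bovier and Külske [BoK] proved this for integer heights, using the renormalization group of Bricmont and Kupiainen [BK]. Külske [K] treated continuous heights by integrating them out, expanding the resulting long-range model into contours, and applying [BoK].

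For the random field Ising model, Ding and Zhuang [DZ] replaced renormalization by a Peierls argument that transforms the disorder together with the spins. It rests on the coarse graining of [Ch] and [FFS]. The closest work on interfaces is that of Bassan, Gilboa and Peled [BGP], who shift the disorder vertically to localize ground-state interfaces of the disordered ferromagnet. See also [DHP] for the integer-valued Gaussian field in a random external field, and [CZLZ] for systems with finitely many ground states. We carry the shift argument over to the model of [K], and never integrate out the continuous heights to obtain an effective interaction.

We first recall that model. For a cube $\Lambda\subset\mathbb Z^d$, let $\mu^\omega_\Lambda$ be the Gibbs measure on real configurations $m$ vanishing off $\Lambda$, with energy

$$\frac q2\sum_{\langle xy\rangle}(m_x-m_y)^2+\sum_{x\in\Lambda}V_x(m_x),\qquad V_x(t)=-\log\sum_{l\in\mathbb Z}e^{-\frac12\left(t-m^*(l+d_x(l))\right)^2+\eta_x(l)}.\tag{1.1}$$

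The disorder $\omega_x=(d_x(l),\eta_x(l))_{l\in\mathbb Z}$ consists of two independent families, each i.i.d. in $(x,l)$, such that

- (i) $\mathbb P[|\eta_x(l)|\ge t]\le e^{-t^2/2\sigma_\eta^2}$, and (ii) $|\eta_x(l)|\le\delta_\eta$;
- (iii) $\mathbb P[d_x(l)^2\ge t]\le e^{-t^2/2\sigma_d^2}$, and (iv) $|d_x(l)|\le\delta_d\le\frac14$.

Put $\Lambda_N=[-N,N]^d\cap\mathbb Z^d$ and

$$\tau=q(m^*)^2,\qquad \sigma^2=\sigma_\eta^2+\sigma_d^2,\qquad r=\left\lceil\frac{2\log m^*}{\log(1/q)}\right\rceil .$$

**Theorem 1:** *Let $d\ge3$ and assume (i)–(iv). There are positive constants $q_0,\delta_0,\tau_0,\sigma_0,c,c_1,\kappa$, depending only on $d$, such that the following holds whenever $q\le q_0$, $\ \delta_\eta,\delta_d^2\le\delta_0$, $\ \tau\ge\tau_0$ and $\sigma\le\sigma_0$.*

*(a) There is a random infinite-volume Gibbs measure $\mu^\omega$ such that $\mathbb P(d\omega)\mu^\omega_{\Lambda_N}(dm)\to\mathbb P(d\omega)\mu^\omega(dm)$ weakly along a non-random sequence of $N$. For every $x$,*

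$$\mathbb E\,\mu^\omega(m_x^2)\le1+(m^*)^2\left(\mathbb E\,d_0(0)^2+e^{-c\tau}+e^{-1/\sigma^\kappa}\right).\tag{1.2}$$

*(b) If moreover*

$$\delta_d^2\,\log r\le c_1,\tag{1.3}$$

*then almost surely $\mu^\omega_{\Lambda_N}\to\mu^\omega$ weakly as $N\to\infty$.*

**Remark (the bound):** Theorem 1 of [K] has $e^{-const\,\tilde\beta}$ in place of $e^{-c\tau}$, where

$$\tilde\beta=const\cdot\min\left\{\log\tfrac1q,\ \tau\Big(\tfrac{\log(1/q)}{\log m^*}\Big)^d\right\}.$$

Since $m^*\ge q^{-1/2}$, we have $\tilde\beta\le const\cdot\tau$, so our term is at least as small. The bound printed in [K] omits $\mathbb E\,d_0(0)^2$. Without this term it is false, as we show at the end of Chapter V. The last step of the proof in [K] in fact produces a term of order $\delta_d^2$. For $\delta_d=0$ we recover the theorem of [K] as printed.

**Remark (where we fall short):** Hypothesis (1.3) is not in the statement of [K], and we do not know whether almost sure convergence holds without it. It is satisfied if $\delta_d^2\log\log\tau\le c_1$. For any prescribed $k$ it is also satisfied if $\tau\delta_d^2\le q^{-k}$, after decreasing $\delta_0$. As we read it, the proof in [K] needs a restriction of this last kind. The terms expanded in its formula (3.34) are controlled only by its (3.32), whose right side is proportional to $\tau\delta_d^2$.

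The method is as follows. As in [K], we attach to each site the label $h_x$ of a well. Whatever its neighbours do, a single height sits near the bottom of a well that is close to their average. This gives both a Peierls bound and the concentration of the free energy. Following [DZ] and [BGP], we then remove walls of $h$, in the sense of Dobrushin [Do], while shifting the disorder. The cost of the shift is bounded by the multiscale scheme of [FFS], which we shorten by sampling on a sublattice instead of taking majorities. The resulting estimate, combined with Sheffield's cluster swapping [Sh, Chapter 8], also controls the thermodynamic limit:

**Theorem 2:** *Assume the hypotheses of Theorem 1 and (1.3), and let $U\subset\mathbb Z^d$ be finite. For all large $N$, all cubes $\Lambda'\supset\Lambda\supset\Lambda_N$ and all measurable $f=f(m_U)$ with $|f|\le1$,*

$$\mathbb E\,|\mu^\omega_\Lambda(f)-\mu^\omega_{\Lambda'}(f)|\le e^{-N^{1/5}}.$$

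Chapter II contains the single-site estimate and the shift identity. Chapter III proves the main estimate, Proposition 1. Theorems 2 and 1 follow in Chapters IV and V.

Apart from textbook facts we use only McDiarmid's inequality [McD]. It states that if a function $\Phi$ of $n$ independent variables changes by at most $L$ when one of them is changed, then $\mathbb P[\Phi-\mathbb E\Phi\ge t]\le e^{-2t^2/(nL^2)}$.

Throughout, $c$ and $C$ depend only on $d$, the numbers $q_0,\delta_0,\sigma_0,1/\tau_0$ are small, and $|x|$ is the $1$-norm. We put

$$\varepsilon^2=\delta_d^2+1/\tau,\qquad \lambda=\frac{2dq}{1+2dq}.$$

## II. Heights and well labels

Fix a cube $\Lambda$. For real $m$ and integer-valued $h$, both vanishing off $\Lambda$, put $\psi_x=h_x+d_x(h_x)$ and

$$H^\omega(m,h)=\frac q2\|\nabla m\|_2^2+\sum_{x\in\Lambda}\Big[\tfrac12(m_x-m^*\psi_x)^2-\eta_x(h_x)\Big].$$

Let $M=e^{-H^\omega}/Z(\omega)$ be the corresponding probability measure. Its $m$-marginal is $\mu^\omega_\Lambda$. We write $u=m/m^*$ and $\xi=u-h$.

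Given $h$, the field $m$ is Gaussian with mean $m^*G_\Lambda\psi$ and covariance

$$G_\Lambda=(1-q\Delta_\Lambda)^{-1}=(1-\lambda)\sum_{n\ge0}\lambda^nP_\Lambda^n .$$

Here $P_\Lambda$ is the transition matrix of simple random walk killed outside $\Lambda$. So $G_\Lambda$ has nonnegative entries and norm at most $1$, and for $\Lambda\subset\Lambda'$,

$$\sum_{y:\,|y-x|\ge j}G_\Lambda(x,y)\le\lambda^j,\qquad \sum_y|G_{\Lambda'}(x,y)-G_\Lambda(x,y)|\le\lambda^{\operatorname{dist}(x,\Lambda^c)}.\tag{2.1}$$

**Lemma 2.1:** *Let $x\in\Lambda$, and let the disorder satisfy (ii) and (iv).*

*(a) Changing $\omega_x$ changes $\log Z(\omega)$ by at most $C\tau\varepsilon$.*

*(b) $M\big(e^{4d\tau\xi_x^2}\,\big|\,(m_y,h_y)_{y\ne x}\big)\le e^{\tau/32}$.*

**Proof:** Condition on the variables at all $y\neq x$. Let $\bar u$ be the average of $u$ over the neighbours of $x$, and put

$$\alpha_l=\bar u-l-d_x(l),\qquad b=\frac{d\tau}{1+2dq}\in[\tau,d\tau],\qquad z=\sum_le^{-b\alpha_l^2+\eta_x(l)}.$$

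Complete the square in $u_x$. The conditional partition function is $z$ times a factor independent of $\omega_x$. The label $h_x=l$ has probability $p_l=e^{-b\alpha_l^2+\eta_x(l)}/z$. Given this label,

$$u_x=l+d_x(l)+\lambda\alpha_l+\zeta/m^*,\tag{2.2}$$

where $\zeta$ is a centred Gaussian of variance at most $1$.

Some $l$ has $|\alpha_l|\le1$, so $p_l\le e^{2-b(\alpha_l^2-1)}$ for all $l$. For $0\le t\le b/2$ it follows, **uniformly in $\bar u$**, that

$$\sum_lp_le^{t\alpha_l^2}\le e^t\Big(1+e^2\sum_{l:\,|\alpha_l|>1}e^{-(\alpha_l^2-1)/2}\Big)\le Ce^t.\tag{2.3}$$

(a) Replace $\omega_x$ by $v\omega_x$, $0\le v\le1$. Then $\partial_v\log z=\sum_lp_l\,(2b\alpha_ld_x(l)+\eta_x(l))$. By (2.3) with $t=\frac12$, this is at most $C\tau\delta_d+1\le C\tau\varepsilon$ in absolute value. So $z$ is within a factor $e^{C\tau\varepsilon}$ of its value at $\omega_x=0$. Now integrate over the other variables.

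(b) By (2.2), $4d\tau\xi_x^2\le12d(\tau\delta_d^2+\tau\lambda^2\alpha_l^2+q\zeta^2)$. By (2.3), the conditional expectation is therefore at most $Ce^{12d\tau(\delta_d^2+\lambda^2)}\le e^{\tau/32}$. $\diamondsuit$

For finitely supported $g:\mathbb Z^d\to\mathbb Z$, define the shifted disorder $(\theta_g\omega)_x(l)=\omega_x(l+g_x)$, and put

$$F(g)=\log Z(\theta_g\omega),\qquad X_g=\frac\tau2\left(\|\nabla u\|_2^2-\|\nabla(u-g)\|_2^2\right).$$

**Lemma 2.2:** *If $g$ vanishes off $\Lambda$, then $M(e^{X_g})=e^{F(g)-F(0)}$. For all $g\ne g'$ and $t>0$,*

$$\mathbb P[F(g)-F(g')\ge t]\le\exp\Big(-\frac{ct^2}{\tau^2\varepsilon^2\|g-g'\|_1}\Big).\tag{2.4}$$

**Proof:** To get the identity, integrate the exponential of $-H^{\theta_g\omega}(m-m^*g,h-g)=-H^\omega(m,h)+X_g$.

For (2.4), condition on $\omega_x$ at all sites with $g_x=g'_x$. Then $\theta_g\omega$ and $\theta_{g'}\omega$ have the same conditional law, so $F(g)-F(g')$ is centred. It depends on at most $\|g-g'\|_1$ remaining independent variables $\omega_x$. Apply Lemma 2.1(a) and McDiarmid's inequality. $\diamondsuit$

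## III. A Peierls estimate for walls

**Definitions:** The *base point* of the edge $(x,x+\mathbf e_i)$ is $x$. A nearest-neighbour walk *visits* an edge if it visits its base point.

For an integer $s\ge1$ and $R\ge3$, let $\mathcal G(s,R)$ be the set of finitely supported $g:\mathbb Z^d\to\mathbb Z$ such that

- $\|\nabla g\|_1=s$, and
- some walk from the origin with at most $Rs$ steps visits every edge of $\operatorname{supp}\nabla g$.

Let $\mathcal E_g$ be the event that $\nabla h=\nabla g$ on $\operatorname{supp}\nabla g$. Since $\Lambda^c$ is connected, $\mathcal E_g$ is empty unless $g$ vanishes off $\Lambda$.

**Proposition 1:** *There is $c_0=c_0(d)>0$ such that, if $\varepsilon^2\log R\le c_0$, then for every cube $\Lambda$ and every $s$,*

$$\mathbb E\,M\Big(\bigcup_{g\in\mathcal G(s,R)}\mathcal E_g\Big)\le\exp\big(-cs^{1/4}/\varepsilon^2\big).$$

Since $\Lambda$ is arbitrary, the origin may be replaced by any other site. The proof consists of three lemmas, on entropy, energy and disorder.

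**Lemma 3.1:** *Let $n\ge p\ge1$, with $p$ an integer. Consider the integer-valued edge functions $a$ with $\|a\|_1\le p$ whose support is visited by some walk from the origin with at most $n$ steps. There are at most $(Cn/p)^{dp}$ of them.*

**Proof:** We may take $n$ to be an integer. Write $a$ as a sum of $p$ terms, each of which is zero or $\pm$ the indicator of an edge. List them in the order in which the walk visits them, placing the zero terms at the origin. Each term has one of $2d+1$ types. The successive increments of the base points form a vector in $\mathbb Z^{dp}$ of $1$-norm at most $n$. There are at most $2^{dp}\binom{n+dp}{dp}\le(4en/p)^{dp}$ such vectors. $\diamondsuit$

Since $\tau\ge\varepsilon^{-2}\ge c_0^{-1}\log R$, we obtain for small $c_0$

$$|\mathcal G(s,R)|\le(CR)^{ds}\le e^{\tau s/32}.\tag{3.1}$$

**Lemma 3.2:** *Let $\|\nabla g\|_1=s$, and let $A$ be an event with $M(e^{X_g}1_A)\le e^{\tau s/16}$. Then $M(\mathcal E_g\cap A)\le e^{-\tau s/16}$.*

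**Proof:** Let $S$ be the set of endpoints in $\Lambda$ of the edges of $\operatorname{supp}\nabla g$, so that $|S|\le2s$. Put $Y=4d\tau\sum_{x\in S}\xi_x^2$. On $\mathcal E_g$,

$$X_g=\tau\sum_{e\in\operatorname{supp}\nabla g}\Big(\tfrac12(\nabla_eg)^2+\nabla_eg\,\nabla_e\xi\Big)\ge\tau\sum_{e\in\operatorname{supp}\nabla g}\Big(\tfrac14(\nabla_eg)^2-(\nabla_e\xi)^2\Big)\ge\frac{\tau s}4-Y.$$

Lemma 2.1(b), applied one site at a time, gives $M(e^Y)\le e^{\tau s/16}$. By Cauchy–Schwarz,

$$M(\mathcal E_g\cap A)\le e^{-\tau s/8}\,M(e^{X_g}1_A)^{1/2}\,M(e^Y)^{1/2}\le e^{-\tau s/16}.\qquad\diamondsuit$$

**Lemma 3.3:** *If $\varepsilon^2\log R\le c_0$, then*

$$\mathbb P\big[\exists\, g\in\mathcal G(s,R):\ F(g)-F(0)>\tau s/16\big]\le\exp\big(-cs^{1/4}/\varepsilon^2\big).$$

**Proof:** Let $g\in\mathcal G(s,R)$, $\ell=2^k$ and $z\in\{0,\dots,\ell-1\}^d$. Let $g^z$ be the function equal to $g(y)$ on the block $y+[0,\ell)^d$, for each $y\in z+\ell\mathbb Z^d$. Let $a^z$ be the restriction of $\nabla g$ to the lines $y+\mathbb Z\mathbf e_1$ through these points $y$. Summing along the lines recovers $g^z$ from $(z,a^z)$.

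Choose $z$ uniformly at random. The position of a given site within its block is then uniform, and $\|g-g(\cdot-v)\|_1\le\ell s$ for $v\in[0,\ell)^d$. So $\|g-g^z\|_1$ has mean at most $\ell s$. An edge parallel to $\mathbf e_1$ lies on one of the lines with probability $\ell^{1-d}$, so $\|a^z\|_1$ has mean at most $s\ell^{1-d}$. By Markov's inequality, some $z$ satisfies

$$\|g-g^z\|_1\le3\cdot2^ks,\qquad\|a^z\|_1\le s_k:=3s\,2^{-k(d-1)}.$$

Fix such a $z$ for each $g$ and $k$, and write $g_k=g^z$. Then $g_0=g$ and $\|g_k-g_{k+1}\|_1\le9\cdot2^ks$. Also $g_{k_*}=0$, where $k_*$ is the first index with $s_{k_*}<1$.

For $k<k_*$, apply Lemma 3.1 with $p=\lfloor s_k\rfloor$ and $n=Rs$. As $g$ ranges over $\mathcal G(s,R)$, the number of possible $g_k$ is at most

$$2^{kd}\big(CR\,2^{k(d-1)}\big)^{ds_k}\le\exp\big(Cs_k(k+1)\log R\big)\le\exp\big(Cs\,2^{-3k/2}\log R\big).$$

The last step uses $d\ge3$. A bound of the same form holds for the number of pairs $(g_k,g_{k+1})$.

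Put $t_k=\tau s\,2^{-k/4}/128$, so that $\sum_kt_k\le\tau s/16$. By (2.4), the probability that some pair has $F(g_k)-F(g_{k+1})\ge t_k$ is at most

$$\exp\big((C\log R-c\varepsilon^{-2})\,s\,2^{-3k/2}\big).$$

For small $c_0$ the negative term dominates. For $k<k_*$ we have $4^k\le3s$, hence $s\,2^{-3k/2}\ge s^{1/4}/3$. Sum over the $k_*\le C\log(2s)$ scales, and telescope $F(g)-F(0)$. $\diamondsuit$

**Proof of Proposition 1:** Outside the event of Lemma 3.3, Lemma 2.2 allows us to apply Lemma 3.2 with $A$ the whole space. By (3.1), the union then has $M$-probability at most $e^{-\tau s/32}\le e^{-s/(32\varepsilon^2)}$. Add the probability from Lemma 3.3. $\diamondsuit$

We now produce functions $g$ from a configuration $h$. Call two edges adjacent if they belong to a common unit square. A *wall* is a connected component $W$ of $\operatorname{supp}\nabla h$, and its *size* is $|W|=\sum_{e\in W}|\nabla_eh|$. Walls have three elementary properties.

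**(W1)** The edge function $1_W\nabla h$ has zero circulation around every unit square. So it equals $\nabla g_W$ for an integer-valued $g_W$ vanishing off $\Lambda$, and $h=\sum_Wg_W$. If $g$ is the sum of $g_W$ over some of the walls, then $\mathcal E_g$ occurs and $\|\nabla g\|_1$ is their total size.

**(W2)** Base points of adjacent edges are at distance at most $2$. So any two base points of $W$ are within distance $2|W|$. Going around a spanning tree gives a closed walk of at most $4|W|$ steps that visits all of $W$.

**(W3)** We have $|g_W|\le|W|$. If $g_W(y)\ne0$, then $W$ has an edge on each of the two half-lines from $y$ parallel to $\mathbf e_1$. So $y$ lies between two base points of $W$, and is within distance $2|W|$ of every base point.

Let $D$ be the total size of the walls with $g_W(0)\ne0$, so that $|h_0|\le D$. Each of these walls can be visited by a round trip from the origin of at most $8|W|$ steps. Therefore

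$$\{D=s\}\subset\bigcup_{g\in\mathcal G(s,8)}\mathcal E_g\qquad(s\ge1).\tag{3.2}$$

Proposition 1 with $R=8$ now gives localization, uniformly in $\Lambda$:

$$\mathbb E M(|h_0|\ge k)\le\mathbb EM(D\ge k)\le Ce^{-ck^{1/4}/\varepsilon^2}\qquad(k\ge1).\tag{3.3}$$

## IV. Proof of Theorem 2

Given $\omega$, sample $(m,h)$ in $\Lambda$ and $(m',h')$ in $\Lambda'$ independently, and put $w=m-m'$. Given these, declare each edge $xy$ *open*, independently, with probability $1-e^{-q(w_xw_y)_+}$. Let $\mathcal C$ be the union of the open clusters of the sites of $U$.

**Step 1: Swapping.** Fix $S$ with $U\subset S\subset\Lambda$, and exchange $m$ and $m'$ on $S$. This leaves the potential terms unchanged, as well as the products $w_xw_y$ inside $S$. On an edge leaving $S$, it reverses the sign of $w_xw_y$ and adds $qw_xw_y$ to the total energy.

On the event $\{\mathcal C=S\}$ such an edge is closed, and so carries the factor $e^{-q(w_xw_y)_+}$. Since $t+(-t)_+=t_+$, the exchange preserves the law of $(m,m')$ restricted to $\{\mathcal C=S\}$. Hence

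$$\mathbb E\,|\mu^\omega_\Lambda(f)-\mu^\omega_{\Lambda'}(f)|\le2\operatorname{Prob}[\mathcal C\not\subset\Lambda].\tag{4.1}$$

Put $n_0=\lfloor N/2\rfloor$. For large $N$, the ball of radius $n_0$ about any site of $U$ is at distance at least $r$ from $\Lambda^c$. Take such a site as the origin and call the ball $B$. It suffices to bound the probability of an open self-avoiding path $x_0=0,x_1,\dots,x_k$ in $B$ with $|x_k|=n_0$.

**Step 2: Edges far from the walls are rarely open.** For each wall $W$ of $h$ or of $h'$, fix a base point $z_W$, and let $Q_W$ be the ball of radius $3|W|+r$ about it. Call a site of $B$ *free* if it lies in no $Q_W$.

Let $x$ be free and $j=|x-y|$. By (W3), any wall with $g_W(y)\neq0$ satisfies $|W|+r<j$, and contains one of the first $2j$ edges of the half-line $y+\mathbb N\mathbf e_1$. So $h_y=0$ if $j\le r$, and $|h_y|\le2j^2$ in any case.

We have $|\psi_y-d_y(0)|\le2|h_y|$, and $4j^2\lambda^j\le q^{j/2}$ for $j\geq1$. Thus (2.1) and the definition of $r$ give

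$$m^*\big|\big(G_\Lambda(\psi-d(0))\big)_x\big|\le m^*\sum_{j>r}4j^2\lambda^j\le m^*q^{r/2}\le1.$$

The same holds for the second sample. Also $m^*|((G_{\Lambda'}-G_\Lambda)d(0))_x|\le m^*\lambda^r\le1$.

Given $(\omega,h,h')$, the field $w$ is therefore Gaussian, with mean at most $3$ in absolute value at free sites and covariance of norm at most $2$. Take $t$ edges with free endpoints, each site belonging to at most two of them. Bound each $|w_x|$ by $e^{w_x}+e^{-w_x}$ and expand. The conditional probability that all $t$ edges are open is at most

$$q^t\,\mathbb E\Big[\prod_{xy}|w_xw_y|\ \Big|\ \omega,h,h'\Big]\le(4e^{10}q)^t.\tag{4.2}$$

**Step 3: Rerouting.** We turn the open path into a walk from $x_0$ to $x_k$. Suppose we have reached $x_i$ with $i<k$.

- If $x_i$ and $x_{i+1}$ are both free, step to $x_{i+1}$ and *mark* this step.
- Otherwise, choose $W$ such that $Q_W$ contains one of them, and let $x_j$ be the last site of the path in $Q_W$. Walk to $z_W$, tour $W$ as in (W2), and walk on to $x_{\min(j+1,k)}$. This takes at most $10|W|+2r+2\le14r|W|$ steps.

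No wall is used twice. Let $n\ge n_0$ be the length of the walk and $t$ the number of marked steps. Let $s$ and $s'$ be the total sizes of the walls of $h$ and $h'$ that were used. Then $n\le t+14r(s+s')$, so one of two cases occurs.

*Case $t\ge n/2$.* There are at most $(4d)^n$ marked walks of length $n$. By (4.2), this case has probability at most $\sum_{n\ge n_0}(4d)^n(4e^{10}q)^{n/2}\le e^{-n_0}$.

*Case $\max(s,s')\ge n/(56r)$.* By (W1), one of the two samples lies in $\mathcal E_g$ for some $g\in\mathcal G(s'',56r)$ with $s''\ge n_0/(56r)$. Since $r\le2+\log\tau$, hypothesis (1.3) with small $c_1$ gives $\varepsilon^2\log(56r)\le c_0$. By Proposition 1, this case has probability at most $2\sum_{s\ge n_0/(56r)}e^{-cs^{1/4}}$.

Summing over the sites of $U$ and using (4.1) proves Theorem 2. $\diamondsuit$

## V. Proof of Theorem 1

The estimate (3.3) does not involve $\sigma$. To bring it in, we treat small walls without shifting the disorder.

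**Lemma 5.1:** *For every cube $\Lambda$ and every $x$, $\ \mathbb EM(h_x^2)\le\frac12\big(e^{-c\tau}+e^{-1/\sigma^\kappa}\big)$.*

**Proof:** We may assume $x=0$ and $\sigma>0$. Put $K=\lfloor\sigma^{-1/(4d+8)}\rfloor$ and $B=\{y:|y|\le8K+1\}$.

Call $\omega$ *good* if $|d_y(l)|,|\eta_y(l)|\le K^{-d-2}$ for all $y\in B$ and $|l|\le2K$. Let $A$ be the event that $|h_y|,|\xi_y|\le K$ for all $y\in B$. By (i), (iii), (3.3) and Lemma 2.1(b),

$$\mathbb P[\omega\text{ is not good}]+\mathbb EM(A^c)\le CK^{d+1}e^{-1/(2\sigma)}+CK^de^{-cK^{1/4}}.$$

Let $g\in\mathcal G(s,8)$ vanish off $\Lambda$, with $s\le K$. Then $|g|\le K$, and $g$ is supported in $\{|y|\le8K\}$. Put $\rho_y=d_y(h_y)-d_y(h_y-g_y)$ and consider the bijection

$$T(u,h)=(u-g-\rho,\ h-g).$$

For each $h$ it is a translation in $u$, so $M(e^{H-H\circ T})=1$. It leaves $u-\psi$ unchanged, so

$$H-H\circ T-X_g=\tau\langle\nabla(u-g),\nabla\rho\rangle-\frac\tau2\|\nabla\rho\|_2^2+\sum_y\big(\eta_y(h_y-g_y)-\eta_y(h_y)\big).$$

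For good $\omega$ and on $A$, the right side is at most $C\tau K^d\cdot K\cdot K^{-d-2}\le\tau/16$ in absolute value. Thus $M(e^{X_g}1_A)\le e^{\tau/16}$, and Lemma 3.2 applies.

For good $\omega$, (3.1) and (3.2) now give $M(A\cap\{D=s\})\le e^{-\tau s/32}$ for $1\le s\le K$. Using (3.3) for $D>K$, we obtain

$$\mathbb EM(h_0\ne0)\le C\big(e^{-\tau/32}+e^{-cK^{1/4}}\big).$$

By (3.3) we also have $\mathbb EM(h_0^4)\le C$. Cauchy–Schwarz proves the lemma, for any fixed $\kappa<1/(16d+32)$. $\diamondsuit$

**Roughness.** The conditional Gaussian law, Jensen's inequality and the bound $\psi_y^2\le d_y(0)^2+2h_y^2$ give

$$M(m_x^2\mid h)\le1+(m^*)^2\sum_yG_\Lambda(x,y)\big(d_y(0)^2+2h_y^2\big).$$

The rows of $G_\Lambda$ sum to at most $1$. So Lemma 5.1 proves (1.2) for every $\mu^\omega_\Lambda$.

**Part (a).** The disorder ranges over a compact product space. By the bound just proved, the laws $\mathbb P(d\omega)\mu^\omega_{\Lambda_N}(dm)$ are tight. Take a convergent subsequence and disintegrate its limit as $\mathbb P(d\omega)\mu^\omega(dm)$. The bound (1.2) passes to the limit by lower semicontinuity.

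A finite-volume Gibbs kernel, applied to a bounded continuous function, is jointly continuous in $\omega$ and the boundary condition. So the DLR equations, tested against continuous functions of $\omega$, pass to the limit too. Countably many of these equations suffice, and hence $\mu^\omega$ is almost surely a Gibbs measure.

**Part (b).** Let $f$ be bounded, continuous and local. By Theorem 2,

$$\sum_N\mathbb E\,|\mu^\omega_{\Lambda_{N+1}}(f)-\mu^\omega_{\Lambda_N}(f)|<\infty.$$

So $\mu^\omega_{\Lambda_N}(f)$ converges almost surely, and by (a) its limit is $\mu^\omega(f)$. Apply this to a countable convergence-determining family of such $f$. $\diamondsuit$

**Remark (the term $\mathbb E\,d_0(0)^2$ is necessary):** Formulas (2.2) and (2.3) describe the single-site conditional law of any Gibbs measure. Moreover $|l+d_x(l)|\ge|d_x(0)|$ for all $l$. Hence every random Gibbs measure satisfies

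$$\big(\mathbb E\mu^\omega(m_x^2)\big)^{1/2}/m^*\ \ge\ \big(\mathbb E\,d_0(0)^2\big)^{1/2}-C(q+1/m^*).$$

Take $\eta\equiv0$, and let $d_x(l)$ equal $0$ or $\delta$ with probability $\frac12$ each. Then (i)–(iv) hold with $\sigma=\sigma_d=\delta^2$. Put $m^*=1/q$ and let $q\to0$, so that $\tau\to\infty$ and $\tilde\beta\to\infty$.

The lower limit of $\mathbb E\mu^\omega(m_x^2)/(m^*)^2$ is then at least $\sigma/2$. The bound printed in [K] would make it at most $e^{-1/\sigma^\kappa}$. For any $\kappa>0$, this is impossible when $\delta$ is small.

## References

[BGP] M. Bassan, S. Gilboa, R. Peled, Non-constant ground configurations in the disordered ferromagnet, arXiv:2309.06437.

[BK] J. Bricmont, A. Kupiainen, Phase transition in the 3d random field Ising model, Comm. Math. Phys. **116**, 539–572 (1988).

[BoK] A. Bovier, C. Külske, A rigorous renormalization group method for interfaces in random media, Rev. Math. Phys. **6**, 413–496 (1994).

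[Ch] J. Chalker, On the lower critical dimensionality of the Ising model in a random field, J. Phys. C **16**, 6615–6622 (1983).

[CZLZ] Y. Chen, J. Zhou, R. Liu, H.-J. Zhou, The stability of long-range order in disordered systems: A generalized Ding-Zhuang argument, arXiv:2507.11445.

[DHP] P. Dario, M. Harel, R. Peled, Random-field random surfaces, arXiv:2101.02199.

[Do] R. L. Dobrushin, Gibbs state describing coexistence of phases for a three-dimensional Ising model, Theory Probab. Appl. **17**, 582–600 (1972).

[DZ] J. Ding, Z. Zhuang, Long range order for random field Ising and Potts models, arXiv:2110.04531.

[FFS] D. S. Fisher, J. Fröhlich, T. Spencer, The Ising model in a random magnetic field, J. Stat. Phys. **34**, 863–870 (1984).

[K] C. Külske, Stability for a continuous SOS-interface model in a randomly perturbed periodic potential, arXiv:math-ph/9812021.

[McD] C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. **141**, 148–188 (1989).

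[Sh] S. Sheffield, Random surfaces, Astérisque **304** (2005), arXiv:math/0304049.
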